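\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{A Short Proof of the Quasi-Isometric Classification of Graphs of $\Z$s}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

The Baumslag-Solitar groups
$$BS(m,n)=\langle x,y \mid xy^mx^{-1}=y^n\rangle$$
show two opposite kinds of large scale behavior. Farb and Mosher \cite{FM}
found that the solvable groups $BS(1,n)$ are rigid: two of them are
quasi-isometric only when they are commensurable. Whyte \cite{W1} found that
the groups with $1<m<n$ make up a single quasi-isometry class. The
corresponding statement for measure equivalence was proved recently in
\cite{GPTTW}.

Whyte's theorem covers every {\em graph of $\Z$s}, that is, every finite
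connected graph of groups whose vertex and edge groups are infinite cyclic.
The purpose of this paper is to give a short proof of it.

\begin{theorem}[Whyte's Classification]\label{gen}
The fundamental group $\Gamma$ of a graph of $\Z$s has exactly one of the
following properties:
\begin{enumerate}
\item Some finite index subgroup of $\Gamma$ is isomorphic to $F_k\times\Z$,
with $F_k$ free of finite rank $k\geq 0$.
\item $\Gamma\cong BS(1,n)$ with $|n|>1$.
\item $\Gamma$ is quasi-isometric to $BS(2,3)$.
\end{enumerate}
\end{theorem}

In \cite{W1} the second case is written with $n>1$. Negative $n$ must be
allowed, because of groups such as $BS(1,-2)$.

\begin{corollary}[The Higher Baumslag-Solitar Groups]\label{bs}
If $1<|m|<|n|$ then $BS(m,n)$ is quasi-isometric to $BS(2,3)$.
\end{corollary}

The difficulty in the theorem is to build a quasi-isometry between two
Bass-Serre trees that preserves a height function up to bounded error. The
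proof in \cite{W1} makes the trees homogeneous, laminates them by lines whose
slopes are tuned to the valences, and matches the edges leaving these lines by
Hall's selection theorem. Cashen \cite{Ca} follows the same plan. Whyte's
second proof \cite{W2,W3}, which also handles graphs of $\Z^n$s, covers a
Bass-Serre tree by quasi-isometric copies of a reference tree and then
compares it with a universal tree assembled from such copies. All of these
arguments cut the trees into infinite pieces.

We cut the trees into finite paths of one fixed length, and match the edges
leaving two corresponding paths {\em in reverse order}. No laminations,
density counts, matching theorems or auxiliary universal trees are needed.

\subsection{Outline}

In \S\ref{models} we attach a height function to the Bass-Serre tree and show
that a height preserving quasi-isometry of trees gives a quasi-isometry of
groups.

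The new argument is in \S\ref{trees}. Take a vertex in each of two binary
trees, with heights differing by at most $K$. From both vertices, run a long
path that heads for the average of the two heights and then stays near it.
The branches leaving the first half of either path miss the average by at most
about $K/2$. Those leaving the second half miss it by a constant independent
of $K$. Reversing the order matches early branches with late ones, so matched
branches differ in height by at most $K/2$ plus a constant. For large $K$ this
is at most $K$, and the step can be repeated forever.

In \S\ref{classify} we check that this applies to every graph of $\Z$s outside
the first two cases of the theorem. A closing section notes that the argument
allows heights in any geodesic space.

The framework around the new argument is not ours. The reduction to trees with
heights comes from \cite{W1}, as does the greedy rule for steering a path. The
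proofs of Lemmas \ref{extend} and \ref{sides} and the word ``folded'' are
adapted from \cite{W3}. The affine action and Lemma \ref{bounded} are
standard; see \cite{CV,Le}. Assembling quasi-isometries of trees from finite
subtrees is also a familiar technique; see \cite{GZ}. Besides Bass-Serre theory
\cite{Se}, the proof quotes only the Milnor-\v{S}varc lemma and, to tell the
three cases apart, standard facts about amenability and Dehn functions.

\section{The model spaces}\label{models}

Throughout, $G$ is a graph of $\Z$s, $\Gamma=\pi_1G$, and $T$ is the
Bass-Serre tree. The tree is locally finite and has finitely many
$\Gamma$-orbits of vertices and edges. Maps between graphs are defined on
vertices, and all edges have length one.

\subsection{Heights}

Choose a maximal tree in $G$. Then $\Gamma$ is generated by elements $a_v$,
one for each vertex of $G$, and $t_e$, one for each edge. An edge $e$ with
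ends $u$ and $v$ gives a relation
$$t_e\,a_u^{p}\,t_e^{-1}=a_v^{q}$$
with nonzero integers $p$ and $q$ depending on $e$, and $t_e=1$ if $e$ is in
the maximal tree. Working outward along the maximal tree and then clearing
denominators, choose nonzero integers $\tau_v$ with $p\tau_u=q\tau_v$ for each
of its edges. The formulas
$$\rho(a_v)x=x+\tau_v,\qquad \rho(t_e)x=\frac{q\tau_v}{p\tau_u}\,x$$
respect the relations, so they define an affine action $\rho$ of $\Gamma$ on
$\R$. Write $\lambda(g)$ for the slope of $\rho(g)$.

The stabilizer $\Gamma_s$ of a vertex or edge $s$ of $T$ is conjugate into
some $\langle a_v\rangle$, so it acts on $\R$ faithfully by translations. Let
$\ell(s)>0$ be the translation length of a generator of $\Gamma_s$, and put
$h(v)=\log\ell(v)$ for each vertex $v$. For $g\in\Gamma$ we have
\begin{equation}\label{equiv}
\ell(gs)=|\lambda(g)|\,\ell(s),\qquad h(gv)=h(v)+\log|\lambda(g)|.
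\end{equation}
As there are finitely many orbits of edges, $h$ is Lipschitz.

\medskip
{\bf Definition} A {\em height function} on a tree is a real Lipschitz
function on its vertices. A quasi-isometry $f:(T,h)\to(T',h')$ is {\em height
preserving} if $h'\circ f-h$ is bounded.
\medskip

Compositions and coarse inverses of height preserving quasi-isometries are
height preserving.

\subsection{From trees to groups}

Given a tree $T$ with a height function $h$, let $X(T,h)$ be the connected
graph whose vertices are the pairs $(v,x)$, with $v$ a vertex of $T$ and
$x\in\R$. Join $(v,x)$ to $(w,x)$ when $v$ and $w$ are adjacent, and join
$(v,x)$ to $(v,y)$ when $0<|x-y|\leq e^{h(v)}$.

\begin{lemma}\label{model}
If $T$ is the Bass-Serre tree and $h=\log\ell$, then $\Gamma$ is
quasi-isometric to $X(T,h)$.
\end{lemma}

\begin{proof}
We use the Milnor-\v{S}varc lemma in the following form \cite[\S5.4]{Lo}. A
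group acting on a connected graph is quasi-isometric to it if the translates
of some bounded set cover the graph and, for some vertex and every $r$, only
finitely many elements move that vertex by at most $r$.

By (\ref{equiv}), $g(v,x)=(gv,\rho(g)x)$ is an action on $X(T,h)$ by graph
automorphisms. The translates of the sets $\{v\}\times[0,\ell(v)]$, with $v$
running over finitely many orbit representatives, cover the vertices. A ball
about $(v,0)$ lies in $S\times I$ for a finite set $S$ and a bounded interval
$I$. For each $w\in S$, the elements $g$ with $gv=w$ form at most one coset of
$\Gamma_v$, and $g\mapsto\rho(g)0$ maps this coset injectively to an
arithmetic progression. So only finitely many $g$ send $(v,0)$ into the ball.
\end{proof}

\begin{lemma}\label{extend}
A height preserving quasi-isometry $f:(T,h)\to(T',h')$ induces a
quasi-isometry $f\times Id:X(T,h)\to X(T',h')$.
\end{lemma}

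\begin{proof}
Let $|h'\circ f-h|\leq c$. The ends of an edge of the first kind are sent a
distance at most $d(f(v),f(w))$ apart, which is bounded. The ends of an edge
of the second kind are sent at most $\lceil e^c\rceil$ apart. So $f\times Id$
is Lipschitz. The same holds for $\bar f\times Id$, where $\bar f$ is a coarse
inverse of $f$. Both compositions fix the real coordinate and move the tree
coordinate a bounded distance, so they are at bounded distance from the
identity.
\end{proof}

\section{Building quasi-isometries of trees}\label{trees}

A {\em branch} of a tree $T$ at a vertex $v$ is a component of $T-\{v\}$.

\medskip
{\bf Definition} A height function $h$ on $T$ is {\em folded} if there is an
$R$ such that every branch at every vertex $v$ contains, within distance $R$
of $v$, a vertex of height at least $h(v)+1$ and a vertex of height at most
$h(v)-1$.

\begin{theorem}[Uniqueness of Folded Trees]\label{folded}
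Let $T$ and $T'$ be trees of bounded valence in which every vertex has valence
at least three. For any folded height functions on them, there is a height
preserving quasi-isometry $T\to T'$.
\end{theorem}

The theorem reduces at once to the case of {\em binary trees}, meaning rooted
trees in which each vertex has exactly two children.

\begin{lemma}[The Main Lemma]\label{main}
Let $B$ and $B'$ be binary trees with height functions. Suppose there is an
$R$ such that, in both trees, every vertex has a descendant at least $1$
higher and a descendant at least $1$ lower, each within distance $R$. Then
there is a height preserving bilipschitz bijection $B\to B'$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{folded}, assuming the lemma]
Choose a root in $T$. Each vertex $v$ has children $w_1,\dots,w_k$, with
$k\geq2$ and $k$ bounded. Replace $v$ by a path $v^1,\dots,v^{k-1}$ leading
away from the root, all of whose vertices have height $h(v)$. Attach the path
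replacing $w_i$ to $v^i$ for $i<k$, and attach the path replacing $w_k$ to
$v^{k-1}$. The result is a binary tree $B$. Collapsing the new paths is a
height preserving quasi-isometry $B\to T$. The descendants of $v^i$ include
the whole branch through $w_i$, with distances stretched by a bounded factor,
so $B$ satisfies the hypothesis of Lemma \ref{main}. Do the same for $T'$ and
apply the lemma.
\end{proof}

We now prove Lemma \ref{main}, writing $h$ for both height functions. We may
take $R$ to be a positive integer. Choose an integer $C\geq1$ such that, in
either tree, vertices at distance at most $R$ differ in height by at most $C$,
and such that the two roots differ in height by at most $6C$. Put $N=2CR$.

\subsection{Steering a comb}

A {\em comb} at a vertex $v$ consists of a path $v=v_1,v_2,\dots,v_{2N}$
leading away from the root, called its {\em spine}, and the children of the
$v_i$ that are not on the spine, called its {\em teeth}. There are $2N+1$
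teeth. We number them in order: $x_i$ is a child of $v_i$ for $i\leq 2N$, and
$x_{2N+1}$ is the other child of $v_{2N}$.

\begin{lemma}\label{steer}
If $|h(v)-\mu|\leq3C$, then there is a comb at $v$ all of whose spine vertices
and teeth have height within $4C$ of $\mu$, and whose teeth $x_i$ with $i>N$
have height within $2C$ of $\mu$.
\end{lemma}

\begin{proof}
Put $w_0=v$. Let $w_{k+1}$ be a descendant of $w_k$, within distance $R$,
which is at least $1$ higher if $h(w_k)\leq\mu$ and at least $1$ lower
otherwise. Each such move either gets at least $1$ closer to $\mu$ or
overshoots $\mu$ by at most $C$. That is,
\begin{equation}\label{closer}
|h(w_{k+1})-\mu|\leq\max\big(|h(w_k)-\mu|-1,\;C\big).
\end{equation}
Hence $|h(w_k)-\mu|$ is at most $3C$ for all $k$, and at most $C$ for
$k\geq2C$.

Take as spine the first $2N$ vertices of the ray through
$w_0,w_1,w_2,\dots$. Given $i$, let $k$ be the largest index for which $w_k$
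is one of $v_1,\dots,v_i$. Then $v_i$ and its children are within distance $R$
of $w_k$, so their heights are within $C$ of $h(w_k)$. This gives the bound
$4C$. If $i>N$ then $k\geq2C$, because $d(v,w_{2C})\leq2CR=N$. This gives the
bound $2C$.
\end{proof}

\subsection{Matching the teeth}

\begin{proof}[Proof of Lemma \ref{main}]
Call $v\in B$ and $v'\in B'$ {\em compatible} if $|h(v)-h(v')|\leq6C$. Given
a compatible pair, apply Lemma \ref{steer} to both vertices, with $\mu$ the
average of their heights. This gives combs with spines $v_i$, $v_i'$ and teeth
$x_i$, $x_i'$. Define $f(v_i)=v_i'$, and match the teeth in reverse order:
$$x_i\longleftrightarrow x'_{2N+2-i}\qquad(1\leq i\leq 2N+1).$$
At least one of the indices $i$ and $2N+2-i$ exceeds $N$, so
$$|h(x_i)-h(x'_{2N+2-i})|\leq4C+2C=6C.$$
Thus matched teeth are again compatible.

The roots are compatible. Apply the step above to them, then to each matched
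pair of teeth, and so on. The subtree rooted at $v$ is the disjoint union of
the spine at $v$ and the subtrees rooted at its teeth, and after $k$ rounds
every vertex at depth less than $k$ is on a spine. So the spines partition $B$,
likewise $B'$, and $f$ is a bijection.

The heights of $v_i$ and $v_i'$ are within $4C$ of the same number, so
$|h\circ f-h|\leq8C$. An edge of $B$ either lies in a spine, in which case $f$
sends it to an edge, or joins a spine vertex to a tooth of the same comb. In
the second case the tooth is the first vertex of its own spine, so $f$ sends
it to the matching tooth. The two images are then a spine vertex and a tooth
of one comb in $B'$, and are at distance at most $2N$. Hence $f$ is
$2N$-Lipschitz, and by symmetry so is $f^{-1}$.
\end{proof}

\section{Classifying graphs of $\Z$s}\label{classify}

If an edge of $G$ is not a loop and its group maps onto one of its vertex
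groups, we can collapse it to get a smaller graph of $\Z$s with the same
fundamental group. We therefore assume that $G$ has no such edge, and take
$\rho$, $\ell$ and $h$ as in \S\ref{models}.

\subsection{The three cases}

\begin{lemma}\label{bounded}
If $h$ is bounded, then $\Gamma$ has a finite index subgroup $F_k\times\Z$.
\end{lemma}

\begin{proof}
By (\ref{equiv}), $|\lambda|=1$. So $\rho(\Gamma)$ consists of maps
$x\mapsto\pm x+j$ with $j\in\Z$, and $\ell$ takes finitely many values on
vertices and edges, all of them integers. Let $L>0$ be a common multiple of
these values. Each vertex or edge stabilizer contains exactly one element
acting as $x\mapsto x+L$. Since $T$ is connected, it is the same element $z$
for all of them.

The elements acting as translations by multiples of $L$ form a finite index
subgroup $\Gamma_0$. For $g\in\Gamma_0$, the element $gzg^{-1}$ fixes $T$ and
translates by $L$, so it equals $z$. Hence
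$\Gamma_0=\ker\rho\times\langle z\rangle$. The group $\ker\rho$ acts freely on
$T$, so it is free. It is finitely generated because it is a quotient of
$\Gamma_0$.
\end{proof}

\begin{lemma}\label{sides}
If $h$ is unbounded, then either $G$ is a single loop with a surjective edge
inclusion, or $h$ is unbounded above and below on every branch of $T$.
\end{lemma}

\begin{proof}
There are finitely many orbits of vertices, so by (\ref{equiv}) some
$|\lambda(g)|\neq1$, and $h$ is unbounded above and below on $T$. The tree has
no leaves, since a leaf would give a collapsible edge of $G$. Nor does it have
a proper invariant subtree: the distance to such a subtree would be bounded,
and a farthest vertex would be a leaf.

Say that an edge {\em points to} one of its two sides if $h$ is unbounded
above on that side. Every edge points at least one way. If two edges point
both ways, then so does every edge between them. So the edges pointing both
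ways, if there are any, form an invariant subtree, which must be $T$. In that
case $h$ is unbounded above on every branch.

Otherwise we have a $\Gamma$-invariant orientation of $T$. Each vertex $v$ has
an outgoing edge, because it has only finitely many branches. It has only one,
because two outgoing edges would each point both ways. So $\Gamma_v$ fixes
this edge. The corresponding edge inclusion in $G$ is surjective, and so the
edge covers a loop. Every edge of $T$ is outgoing at one of its ends, so all
edges of $G$ are loops. Thus $\Gamma$ is transitive on the vertices of $T$,
and hence on their outgoing edges. This says that $G$ is a single loop with a
surjective inclusion.

The same argument applies to $-h$.
\end{proof}

\begin{proof}[Proof that one of the cases of Theorem \ref{gen} holds]
If $h$ is bounded, Lemma \ref{bounded} gives (1). Suppose $h$ is unbounded. If
$G$ is a single loop with a surjective inclusion, then $\Gamma\cong BS(1,n)$,
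and $|n|>1$ since $h$ is unbounded. This is (2).

In the remaining case $h$ is unbounded above and below on every branch, and
$T$ has no leaves. Also $T$ is not a line. If it were, the kernel of the
action on $T$ would have index at most two in every vertex stabilizer, and $h$
would be bounded. So there are vertices of valence at least three, and they
are coarsely dense because they form an invariant set. Let $T_0$ be the tree
obtained by erasing the vertices of valence two and merging the edges at them.
The inclusion of $T_0$ in $T$ is a height preserving quasi-isometry, and $h$
is still unbounded above and below on every branch of $T_0$.

There are finitely many $\Gamma$-orbits of pairs consisting of a vertex of
$T_0$ and a branch at it, and $\Gamma$ preserves differences of heights. So a
single $R$ works for all these pairs, and $h$ is folded on $T_0$.

The loop defining $BS(2,3)$ belongs to this remaining case, since neither
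inclusion is surjective and $\lambda(x)=3/2$. Theorem \ref{folded} therefore
gives a height preserving quasi-isometry from $T$ to the Bass-Serre tree of
$BS(2,3)$. Lemmas \ref{model} and \ref{extend} now give (3).
\end{proof}

The loop defining $BS(m,n)$ with $1<|m|<|n|$ belongs to the remaining case for
the same reason, which proves Corollary \ref{bs}.

\subsection{Telling the cases apart}

For $|n|>1$ the group $BS(1,n)$ is solvable and not virtually abelian, whereas
$F_k\times\Z$ is abelian whenever it is solvable. So (1) and (2) exclude each
other.

Amenability is a quasi-isometry invariant of finitely generated groups
\cite[Chapter 9]{Lo}. Solvable groups are amenable. The group $BS(2,3)$ is
not, since $x$ and $yxy^{-1}$ generate a free group of rank two by Britton's
lemma. So (2) and (3) exclude each other.

Having a polynomially bounded Dehn function is a quasi-isometry invariant of
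finitely presented groups \cite{Al}. The Dehn function of $F_k\times\Z$ is at
most quadratic, while that of $BS(2,3)$ has no polynomial bound (\cite{Ge},
\cite[\S7.4]{Ep}). So (1) and (3) exclude each other, and Theorem \ref{gen} is
proved. \qed

\section{Other height functions}

The proof of Lemma \ref{main} used the real line only to take midpoints and to
obtain (\ref{closer}). It therefore applies unchanged to Lipschitz maps from
two binary trees to a geodesic metric space $Y$, under the following
hypothesis. There are $R$ and $C$ such that, in either tree, for every vertex
$v$ and every $\mu\in Y$, some proper descendant $w$ within distance $R$ of
$v$ satisfies
$$d(h(w),\mu)\leq\max\big(d(h(v),\mu)-1,\;C\big).$$
The conclusion is a bilipschitz bijection of the trees that commutes with the
maps to $Y$ up to bounded distance. The hypothesis is an analogue of the
directed path lifting that Whyte uses for graphs of $\Z^n$s in \cite{W3}.

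\end{document}
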